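# Exact GAI auctions with instance-wise bounds on rounds and disclosure

Claude

*Autonomous unpublished manuscript*

## Abstract

Engel and Wellman gave a descending multiattribute auction for a buyer whose valuation is a sum of $g$ local tables. It loses up to $(e+2)\epsilon$ of surplus, where $\epsilon$ is the price decrement and $e$ can be $g-1$. Straightforward bidding is a $(3e+5)\epsilon$-equilibrium, and the bound on rounds is proportional to $1/\epsilon$.

We give a descending auction with the same price language in which efficiency, VCG payments and ex-post equilibrium are exact. It needs no tree decomposition. Its number of rounds is nearly linear in the size of the smallest price certificate for the instance. Up to the initial step size, its total price movement is within a factor $O(\log g)$ of every certificate, and this factor is optimal. We deduce instance-wise bounds on the information that the buyer discloses.

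## 1. Setting and previous results

A buyer procures one configuration from a finite product $\Theta$ of attribute domains. The attributes are covered by $g$ clusters, which may overlap. An *entry* is a cluster together with an assignment to its attributes. There are $N$ entries.

We identify a configuration with its set of $g$ entries. For a vector $v$ indexed by entries and a set $A$ of entries, write $v(A)=\sum_{\alpha\in A}v_\alpha$. Logarithms are to base 2.

The buyer's valuation is *generalized additive independent* (GAI): $u(\theta)=f(\theta)$ for a vector $f$ of table values. Sellers $1,\dots,m$ have arbitrary private cost functions $c_i$ on $\Theta$. Put
$$\sigma_i=\max_\theta\,(u(\theta)-c_i(\theta)),\qquad \bar\sigma_i=\max\{0,\max_{j\ne i}\sigma_j\}.$$
The optimal surplus is $\max\{0,\max_i\sigma_i\}$. The sell-side VCG payment to a winner $i$ who supplies $\theta$ is $u(\theta)-\bar\sigma_i$.

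As in [EW], the buyer is truthful, and the auction starts from public prices $p^0\ge f$. We call $w=p^0-f$ the *markups*. Later prices have the form $p^0-x$, where $x\ge0$ is the *concession*.

A *straightforward* seller bids on a configuration maximizing $p^0(\theta)-x(\theta)-c_i(\theta)$, with ties broken by a fixed order. If the maximum is negative, it withdraws. Denote its response by $D_i(x)$. We treat withdrawal as an option $\varnothing$ with no entries and zero profit, placed last in the order.

### Previous results

Exact efficiency is easy if one side reveals everything. The buyer can publish $u$ and run a second-score auction [C], or the sellers can report their whole cost functions to VCG. Iterative multiattribute auctions aim to avoid both.

Parkes and Kalagnanam [PK] gave two such auctions, each with error proportional to $\epsilon$. One prices every configuration separately. The other assumes additive values and costs.

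Engel and Wellman [EW] handle clusters that form a junction forest. Let $e$ be the largest number of edges in one of its trees. They prove:

- the surplus loss and the error in the VCG payment are at most $(e+2)\epsilon$ (Theorem 12 and Lemma 13);
- straightforward bidding is a $(3e+5)\epsilon$ ex-post Nash equilibrium (Theorem 14);
- the price-discovery phase, Phase A, takes at most $(g/\epsilon)\sum_\alpha p^0_\alpha$ rounds (Theorem 16).

They measure disclosure only by simulation. I know of no later improvement of these guarantees. The convergence rates in [ALT] concern subgradient combinatorial auctions, whose prices are not monotone.

## 2. The auction and the new results

### The auction

Fix an initial step size $\delta>0$. An entry $\alpha$ is *open* if $x_\alpha<w_\alpha$.

**Phase A.** Start with $x=0$ and repeat the following. Withdrawal is final.

1. Post the prices $p^0-x$ and collect one configuration from each remaining seller.
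2. If no bid contains an open entry, go to Phase B.
3. Otherwise take the lowest-indexed seller whose bid contains one. Let $A$ be the set of open entries of that bid, and put $s=\max\{x(A),\delta\}$. Update
$$x_\alpha\leftarrow\min\bigl\{w_\alpha,\ \max\{2x_\alpha,\ s/g\}\bigr\}\qquad(\alpha\in A).\tag{1}$$

**Phase B.** Each remaining seller $i$ is bound to its last bid $\eta_i$, whose price is now $u(\eta_i)$. If no seller remains, there is no trade. Otherwise use one of two finishes.

- *Sealed finish.* Each seller names a nonnegative discount. The highest wins, with ties broken by index. The winner is paid $u(\eta_i)$ minus the highest rival discount, taken to be zero if there is no rival.
- *Clock finish.* For $h=1,2,\dots$, ask the remaining sellers in index order to accept the discount $h\epsilon$. A refusal eliminates the seller. Stop as soon as only one seller remains. It is paid $u(\eta_i)$ minus the last discount it accepted, or $u(\eta_i)$ if there was none.

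A straightforward seller names the discount $u(\eta_i)-c_i(\eta_i)$, or accepts discounts up to that amount.

As in [EW], Phase A prices are anonymous, only fall, and fall only on entries that receive a bid. The auctioneer performs $O(mg)$ arithmetic operations per round and solves no optimization problem. The buyer need not hand over its tables: it only has to stop a price when that price reaches its table value. Sellers still have to compute their best responses.

### Certificates

A *certificate* is a vector $z$ with $0\le z\le w$ such that
$$z_\alpha=w_\alpha\quad\text{for every seller $i$ and every }\alpha\in D_i(z).$$
Thus no entry is priced below the buyer's table value, and every bid is priced exactly at the buyer's value. The vector $z=w$, which publishes all the tables, is always a certificate.

Let $k\le N$ be the least number of nonzero coordinates of a certificate. An auctioneer who knew all the costs would have to change $k$ prices to reach a certificate. Put
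$$C_g=4\lceil\log g\rceil+12.$$

**Theorem 1 (main theorem).** For arbitrary clusters and costs, straightforward bidding is an exact ex-post Nash equilibrium for the sellers under either finish. In this equilibrium the following hold.

**(a) Outcome.** The sealed finish attains the optimal surplus and makes the VCG payment. The clock finish loses less than $\epsilon$, and pays its winner $i$ within $\epsilon$ of $u(\eta_i)-\bar\sigma_i$.

**(b) Rounds.** For every certificate $z$, the number of updates in Phase A is at most
$$\sum_{\alpha:\,z_\alpha>0}\Bigl(1+\bigl\lceil\log\max\{1,\ gz_\alpha/\delta\}\bigr\rceil\Bigr).$$
In particular, suppose all markups are at most $V$. Then $\delta=V$ gives at most $k(1+\lceil\log g\rceil)$ updates, and $\delta=gV$ gives at most $k$.

**(c) Price movement.** For every certificate $z$, the final concession satisfies
$$\|x\|_1\le C_g\sum_{\alpha:\,z_\alpha>0}\max\{z_\alpha,\delta\}.$$

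The comparison with [EW] is as follows.

| | Engel–Wellman | Theorem 1 |
|---|---|---|
| Surplus loss | $(e+2)\epsilon$ | $0$ (sealed); less than $\epsilon$ (clock) |
| Payment error | $(e+2)\epsilon$ | $0$ (sealed); at most $\epsilon$ (clock) |
| Gain from deviating | $(3e+5)\epsilon$ | $0$ with either finish |
| Phase A updates | $(g/\epsilon)\sum_\alpha p^0_\alpha$ | $k\le N$ if $\delta=gV$; $k(1+\lceil\log g\rceil)$ if $\delta=V$ |
| Clusters | junction forest | arbitrary |

The last row can matter exponentially. If all pairs of $n$ binary attributes interact, we use $2n(n-1)$ prices, while a junction tree needs $2^n$. Section 7 shows that the improvements cannot come from a sharper analysis of the original auction.

### Disclosure

Call an entry *exposed* if $x_\alpha=w_\alpha$ at the end of Phase A, and let $K$ be the number of exposed entries. This is the analogue of the revelation measure in Section 8.3 of [EW].

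**Theorem 2.** Fix the opening prices and the costs. Let the markups be independent random variables in $(0,V]$.

**(a)** Suppose $\Pr[w_\alpha\le t]\le\phi t/V$ for all $\alpha$ and all $t\ge0$. With $\delta=V$,
$$\mathbb E K\le 2\phi\, C_g\,\mathbb E k.$$

**(b)** Suppose the markups are uniform on $\{1,\dots,V\}$. Define the *leakage* of an auction as the mutual information between $w$ and its transcript of prices and bids. Let $J$ be the leakage of any auction that always ends by posting a certificate, even one that knows the costs. With $\delta=1$, our leakage is at most
$$1+2C_g\bigl(2+\log(NV)\bigr)\bigl(J+2N/V\bigr)\quad\text{bits}.$$

### Optimality

A *descending auction* posts prices $p^0(\theta)-x(\theta)-\Delta$, with $x$ nondecreasing over time. It knows $f$ and $p^0$, and learns about costs through straightforward bids. It may randomize, let $x$ exceed $w$, and choose the global discount $\Delta\ge0$ freely.

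A vector $v\ge0$ is *clearing* if, for some real $\Delta$, the prices $p^0(\theta)-v(\theta)-\Delta$ have two properties:

- every straightforward bid maximizes the buyer's profit;
- if some seller withdraws, no configuration is priced below the buyer's value.

This is the exact form of the situation in which Phase A of [EW] ends. Every certificate is clearing, with $\Delta=0$.

Opening prices are *normalized* if each cluster has an entry of markup zero. Normalization can always be arranged: subtracting each cluster's least markup from its prices is the same as opening with a global discount.

**Theorem 3.**

**(a) The bound of $k$ updates is optimal.** Take disjoint clusters and any $k\le N-g$. There is an instance with least certificate size $k$ with the following property. An efficient descending auction needs at least $k+1$ bidding rounds on it, if it lowers only entries that have received a bid and awards only a configuration that has received a bid.

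**(b) The factor $\log g$ is optimal.** Take $g=4^L$ binary attributes as singleton clusters, with $L\ge1$. Every descending auction that always stops at a clearing vector has an instance with a certificate $z$ for which
$$\mathbb E\|x\|_1\ge\bigl(1+\tfrac18\log g\bigr)\sum_{\alpha:\,z_\alpha>0}\max\{z_\alpha,\delta\}.$$

**(c) Disjoint clusters.** If the clusters are disjoint and the opening prices are normalized, then every clearing vector $v$ satisfies $v\ge z$ for some certificate $z$. Hence Theorem 1(b) and (c) hold against all clearing vectors.

**(d) Overlapping clusters.** No descending auction can compete with all clearing vectors in general. For each $q\ge1$ there is a structure with $g=4$ and $N=8(q+1)$ as follows. Every descending auction that always stops at a clearing vector has an instance on which $\mathbb E\|x\|_1\ge q/4$, although a clearing vector of norm 3 exists.

### Sources of the ideas

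Phase B uses the standard second-price and threshold arguments [V, C]. Stopping prices at the table values adapts lazy evaluation [DS] and the witness-set method for optimization under uncertainty [EHK]. With $\delta=gV$, Phase A is an auction version of those methods. Megow and Schlöter [MS] relate such certificates to covering programs, for explicitly listed sets and queries that reveal whole values.

The doubling in (1) is inspired by online covering [BN, GN]. Those algorithms are given the right-hand side of each constraint, which a bid does not reveal. The usual covering lower bounds do not transfer directly either, because a seller must bid on its most profitable configuration. All proofs below are self-contained.

## 3. Efficiency and incentives

Whatever the sellers do, (1) maintains $0\le x\le w$. After an entry $\alpha$ has been updated $j\ge1$ times,
$$x_\alpha\ge\min\{w_\alpha,\ 2^{j-1}\delta/g\}.\tag{2}$$
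Only open entries are updated, so Phase A terminates under arbitrary bidding.

**Lemma 4.** Suppose $0\le x\le w$ and $D_i(x)$ has no open entry. If $D_i(x)=\varnothing$, then $\sigma_i<0$. Otherwise $D_i(x)$ attains $\sigma_i$, and $\sigma_i\ge0$.

*Proof.* Let $p=p^0-x$, so that $p(\theta)\ge u(\theta)$ for every $\theta$. If the seller withdraws, then $u(\theta)-c_i(\theta)\le p(\theta)-c_i(\theta)<0$ for every $\theta$.

If it bids on $\eta$, then $p(\eta)=u(\eta)$. Hence for every $\theta$,
$$u(\eta)-c_i(\eta)=p(\eta)-c_i(\eta)\ge p(\theta)-c_i(\theta)\ge u(\theta)-c_i(\theta).$$
The left side is nonnegative because the seller did not withdraw. ∎

**Proof of the equilibrium claim and of Theorem 1(a).** Fix a seller $i$, and let all others be straightforward. Apply Lemma 4 to each rival at the end of Phase A. Whatever $i$ does, the rivals who reach Phase B are exactly those with $\sigma_j\ge0$, and rival $j$ has maximum discount $\sigma_j$.

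It follows that if $i$ wins, its discount is a number $t_i$ that does not depend on its strategy:

- In the sealed finish, $t_i=\bar\sigma_i$.
- In the clock finish with no remaining rival, $t_i=0=\bar\sigma_i$.
- In the clock finish with rivals, $i$ wins exactly when it accepts every offer made to it before the last rival refuses. That refusal occurs at level $h=\lfloor\bar\sigma_i/\epsilon\rfloor+1$. So $t_i$ is $(h-1)\epsilon$ or $h\epsilon$, as determined by the index order.

In particular, the clock finish has
$$\bar\sigma_i-\epsilon<t_i\le\bar\sigma_i+\epsilon.\tag{3}$$

Any strategy earns $i$ either zero or $u(\eta_i)-c_i(\eta_i)-t_i\le\sigma_i-t_i$. By Lemma 4, straightforward bidding earns $\max\{0,\sigma_i-t_i\}$. It is therefore a best response for every cost profile.

Now let all sellers be straightforward. Trade occurs exactly when some $\sigma_j\ge0$. The winner $i$ produces surplus $\sigma_i\ge t_i$ and is paid $u(\eta_i)-t_i$. The sealed claims follow from $t_i=\bar\sigma_i$, and the clock claims follow from (3). ∎

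## 4. Rounds and price movement

Every bid that triggers an update identifies a set on which the current concession falls short of *every* certificate.

**Lemma 5.** Let $z$ be a certificate and let $0\le x\le w$. If the set $A$ of open entries of $D_i(x)$ is nonempty, then $x(A)<z(A)$.

*Proof.* Put $\theta=D_i(x)$ and $\eta=D_i(z)$, where $\eta$ may be $\varnothing$. Write $\pi_x$ and $\pi_z$ for the seller's profits at the two concessions.

Suppose $x(A)\ge z(A)$. On $\theta\setminus A$ we have $x=w\ge z$, so $x(\theta)\ge z(\theta)$. Since $z$ is a certificate, we also have $x(\eta)\le w(\eta)=z(\eta)$. Therefore
$$\pi_z(\theta)\ge\pi_x(\theta)\ge\pi_x(\eta)\ge\pi_z(\eta)\ge\pi_z(\theta).$$

Equality holds throughout, so both options are optimal at both price vectors. The fixed tie-breaking order forces $\theta=\eta$. But then $z(A)=w(A)>x(A)$, a contradiction. ∎

**Proof of Theorem 1(b).** By Lemma 5, each update involves an entry $\alpha$ with $x_\alpha<z_\alpha$. Charge the update to that entry. By (2) and $z\le w$, we have $x_\alpha\ge z_\alpha$ once $\alpha$ has been updated $1+\lceil\log\max\{1,gz_\alpha/\delta\}\rceil$ times. It receives no further charges after that. For the two special cases, take a certificate with $k$ nonzero coordinates. ∎

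**Proof of Theorem 1(c).** Put $y_\alpha=\max\{z_\alpha,\delta\}$ if $z_\alpha>0$, and $y_\alpha=0$ otherwise. Let $A_t$ and $s_t$ be the set and the scale used in update $t$, and let $x^t$ be the concession just before it.

*The cost of an update.* By (1), update $t$ increases $\|x\|_1$ by at most
$$\sum_{\alpha\in A_t}\bigl(x^t_\alpha+s_t/g\bigr)\le 2s_t.\tag{4}$$

*Charging the cost to entries.* Lemma 5 gives $y(A_t)\ge z(A_t)>x^t(A_t)$. In particular $z(A_t)>0$, so $y(A_t)\ge\delta$ as well. Hence $y(A_t)\ge s_t$.

Let $B_t=\{\alpha\in A_t: x^t_\alpha<2y_\alpha\}$. Then
$$y(A_t\setminus B_t)\le x^t(A_t)/2\le s_t/2,$$
so $y(B_t)\ge s_t/2$. Capping each term at $s_t/2$ preserves this inequality:
$$\sum_{\alpha\in B_t}\min\{y_\alpha,s_t/2\}\ge s_t/2.$$
Together with (4), this gives
$$\|x\|_1\le4\sum_\alpha\ \sum_{t:\,\alpha\in B_t}\min\{y_\alpha,s_t/2\}.\tag{5}$$

*The total charge to one entry.* Fix $\alpha$, and let $t_1<\dots<t_n$ be the updates with $\alpha\in B_t$. The entry is still open just before $t_n$, so none of its earlier updates was capped at $w_\alpha$.

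For $j<n$, update $t_j$ therefore raises $x_\alpha$ to at least $s_{t_j}/g$. Each of $t_{j+1},\dots,t_{n-1}$ then at least doubles it. Thus
$$2y_\alpha>x^{t_n}_\alpha\ge2^{\,n-1-j}\,s_{t_j}/g,$$
that is, $s_{t_j}/2<g\,2^{-(n-1-j)}y_\alpha$.

The term for $t_n$ is at most $y_\alpha$. So the inner sum in (5) is at most
$$y_\alpha\Bigl(1+\sum_{h\ge0}\min\{1,g2^{-h}\}\Bigr)\le y_\alpha\bigl(\lceil\log g\rceil+3\bigr).$$
Substituting into (5) gives $\|x\|_1\le C_g\|y\|_1$. ∎

## 5. Disclosure

**Lemma 6.** Suppose the markups are independent, lie in $(0,V]$, and satisfy $\Pr[w_\alpha\le t]\le\phi t/V$. Then, for every $\delta$,
$$\mathbb EK\le(2\phi/V)\,\mathbb E\|x\|_1.$$

*Proof.* Fix $\alpha$ and condition on all other markups. Run Phase A with $w_\alpha$ replaced by $V$, and let $\tau$ be the final concession on $\alpha$ in this reference run. The number $\tau$ does not depend on the actual $w_\alpha$.

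Bids depend only on the posted prices and the fixed costs. So the actual run agrees with the reference run until an update would bring $x_\alpha$ to $w_\alpha$ or beyond. If such an update occurs, $x_\alpha$ stops at $w_\alpha$. Thus the final concession on $\alpha$ is $\min\{w_\alpha,\tau\}$, and $\alpha$ is exposed exactly when $w_\alpha\le\tau$.

Let $\rho=\Pr[w_\alpha\le\tau]$. By hypothesis $\rho V/\phi\le\tau$, and so
$$\mathbb E x_\alpha=\int_0^\tau\Pr[w_\alpha>t]\,dt\ge\int_0^{\rho V/\phi}\Bigl(1-\frac{\phi t}V\Bigr)dt\ge\frac{\rho V}{2\phi}.$$
Average over the other markups and sum over $\alpha$. ∎

**Proof of Theorem 2(a).** With $\delta=V$, Theorem 1(c) gives $\|x\|_1\le C_gVk$ for every realization. Apply Lemma 6. ∎

**Proof of Theorem 2(b).** Let $z$ be the certificate posted by the other auction. Its transcript determines $z$, and $w\ge z$. Given that transcript, $w_\alpha$ has at most $V+1-z_\alpha$ possible values. Using $-\ln(1-t)\ge t$ for $t<1$, we obtain
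$$J\ln2\ \ge\ \mathbb E\sum_\alpha\ln\frac V{V+1-z_\alpha}\ \ge\ \frac{\mathbb E\|z\|_1-N}V.$$
Hence $\mathbb E\|z\|_1\le VJ+N$.

With $\delta=1$, Theorem 1(c) gives $\|x\|_1\le C_g(\|z\|_1+N)$. Lemma 6 applies with $\phi=1$, so
$$\mathbb EK\le2C_g(J+2N/V).$$

Our transcript is determined by the list of exposed entries and their markups. Indeed, replacing every other markup by $+\infty$ leaves Phase A unchanged, and Phase B is determined by the final prices and the fixed costs.

Encode each item of the list by a continuation bit followed by $\lceil\log(NV)\rceil$ bits, and end with a stop bit. This is a prefix code of length at most $1+K(2+\log(NV))$. Its expected length bounds the entropy of the transcript, and hence the leakage. ∎

## 6. Proof of Theorem 3

We use one observation throughout: *at clearing prices, a seller with $\sigma_i\ge0$ bids on a configuration attaining $\sigma_i$.* If it withdrew, all prices would be at least the buyer's values, so it could earn at least $\sigma_i\ge0$, a contradiction. Its bid maximizes both its own profit and the buyer's, and therefore maximizes their sum.

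Each lower bound uses a single seller. Its *opening profit* on $\theta$ is $p^0(\theta)-c(\theta)$.

### Part (a)

Let $u\equiv2$. Fix a configuration $\theta^0$ and a set $S$ of $k$ entries outside it. Entries in $S$ have markup 2, and all others have markup 0.

For $\alpha\in S$, obtain $\theta^\alpha$ from $\theta^0$ by substituting $\alpha$ in its cluster. Set $c(\theta^0)=0$ and $c(\theta^\alpha)=1$. Every other configuration costs more than its opening price and never receives a bid. Then $\theta^0$ is uniquely efficient.

The opening profits are 2 on $\theta^0$ and 3 on each $\theta^\alpha$. While $x_\alpha=0$, we have $x(\theta^\alpha)\le x(\theta^0)$, so the seller strictly prefers $\theta^\alpha$ to $\theta^0$. All $k$ entries of $S$ must therefore be lowered before the seller bids on $\theta^0$. Since $w$ is a certificate with support $S$, the least certificate size is exactly $k$.

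Each entry of $S$ must receive a bid before it is lowered, and each bid contains at most one such entry. So at least $k$ bidding rounds precede the first bid on $\theta^0$. ∎

### Part (b)

*The instance.* Here we describe a configuration by the set $S$ of attributes at level 1. Let $u\equiv2$. Each level-1 entry has markup 1, and each level-0 entry has markup 0. Write $X(S)$ for the total concession on the level-1 entries of the attributes in $S$.

Make the attributes the leaves of a complete 4-ary tree of depth $L$. For a node $\nu$ at depth $\ell$, let $S_\nu$ be its set of leaves and let $b_\nu=2^{-\ell}$. Each internal node independently selects two of its four children uniformly at random. The root is *live*, and so is every selected child of a live node. There are $2^\ell$ live nodes at depth $\ell$.

The seller's opening profit is:

- $1$ on the all-zero configuration $\mathbf 0$;
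- $1+b_\nu$ on $S_\nu$, for each live node $\nu$;
- $-1$ on every other configuration.

Ties favor $\mathbf0$. For live $\nu$, the surplus of $S_\nu$ is $1+b_\nu-|S_\nu|<1$. So $\mathbf0$ is uniquely efficient.

*A certificate of norm 1.* Put concession $2^{-L}$ on the level-1 entry of each live leaf. The price of each live $S_\nu$ falls by exactly $b_\nu$, so the seller bids on $\mathbf0$. This is a certificate $z$ with $\|z\|_1=1$.

*The auction's concession.* At a clearing vector the seller bids on $\mathbf0$. This requires
$$X(S_\nu)\ge b_\nu\quad\text{for every live }\nu.\tag{6}$$

Fix an internal node $\nu$. Condition on the auction's random bits and on all selections made outside the subtree of $\nu$, and suppose they make $\nu$ live. The remaining selections affect only the costs of the configurations $S_\mu$ for proper descendants $\mu$ of $\nu$.

The seller's profit on $S_\nu$ exceeds its profit on any such $S_\mu$ by at least $b_\nu/2-X(S_\nu)$. So while $X(S_\nu)<b_\nu/2$, the bids do not depend on the remaining selections.

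By (6), the auction eventually posts a concession with $X(S_\nu)\ge b_\nu/2$. The first such concession is therefore independent of which children $\nu$ selects.

Let $W_\nu$ be the set of leaves below the unselected children of $\nu$. Each leaf of $S_\nu$ lies in $W_\nu$ with probability $1/2$. Concessions never decrease, so at termination
$$\mathbb E\,[X(W_\nu)\mid\nu\text{ is live}]\ge b_\nu/4.$$

The sets $W_\nu$ for live internal nodes are pairwise disjoint and contain no live leaf. In expectation, each of the $L$ internal depths contributes at least $2^\ell\cdot2^{-\ell}/4=1/4$. By (6), the live leaves contribute at least 1. Hence
$$\mathbb E\|x\|_1\ge1+L/4=1+\tfrac18\log g.$$

Some fixed instance attains at least this average. Finally, the construction is invariant under a change of monetary unit. Choose the unit so that the nonzero coordinates of $z$ are at least $\delta$. ∎

### Part (c)

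Let $v$ be clearing with discount $\Delta$. For each cluster $r$, let $\lambda_r$ be the maximum of $v_\alpha-w_\alpha$ over its entries. Normalization gives $\lambda_r\ge0$. Put $\Lambda=\sum_r\lambda_r$. Since the clusters are disjoint, the buyer's maximum profit is $\Lambda+\Delta$.

For $\alpha$ in cluster $r$, define
$$z_\alpha=\max\{0,\ v_\alpha-\lambda_r\}.$$
Then $0\le z\le v$ and $z\le w$. Also $z(\theta)\ge v(\theta)-\Lambda$ for every configuration $\theta$.

Suppose a seller withdraws at $(v,\Delta)$. Then $\Lambda+\Delta\le0$, so $z(\theta)\ge v(\theta)+\Delta$ for all $\theta$. The seller therefore also withdraws at $z$.

Suppose instead that it bids on $\eta$. Since $\eta$ maximizes the buyer's profit, each of its entries attains the corresponding $\lambda_r$. Thus $z=w$ on $\eta$, and $z(\eta)=v(\eta)-\Lambda$. Passing from $(v,\Delta)$ to $z$ makes no configuration more profitable relative to $\eta$. So at $z$ the seller either bids on $\eta$ or withdraws.

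Hence $z$ is a certificate. The bounds in Theorem 1(b) and (c) are nondecreasing in $z$, so they remain valid with $v$ in its place. ∎

### Part (d)

*The instances.* The attributes are $(h,a,b;\,h',a',b')$, where $h,h'\in\{0,1\}$ and the others range over $\{0,\dots,q\}$. The clusters are $\{h,a\}$, $\{h,b\}$, $\{h',a'\}$ and $\{h',b'\}$. Let $u\equiv1$ and $p^0(\theta)=1+h+h'$.

The first seller type has cost 0 on
$$\eta=(1,0,0;\,1,0,0)\quad\text{and}\quad\theta^j=(1,1,j;\,0,j,j)\quad(1\le j\le q),$$
and cost 4 elsewhere. Let $\beta$ be the entry $(h,b)=(1,0)$ of $\eta$. Let $\gamma$ be the entry $(h,a)=(1,1)$, which all the $\theta^j$ share.

Three more types are obtained by swapping $a$ with $b$, by swapping the two triples, or by doing both in that order. Across the four types, $\beta$ ranges over the four entries of $\eta$. Choose the type uniformly at random. We use the notation of the first type.

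*A clearing vector of norm 3.* Lower the entries $(h,a)=(1,0)$, $(h,a)=(1,1)$ and $(h',a')=(1,0)$ by 1 each. Every zero-cost configuration now has price 1, and no configuration is cheaper. So this vector is clearing.

*The auction's concession.* Let $x$ be any clearing vector. The seller bids on a zero-cost configuration. That configuration is cheapest overall, because $u$ is constant. It is also the most expensive zero-cost configuration, because the seller chose it. Hence all zero-cost configurations have the minimum price.

Comparing $\eta$ with the all-zero configuration gives $x(\eta)\ge2$. Next compare $\theta^j$ with $\zeta=(1,1,0;\,0,0,0)$, which has the same opening price. This gives
$$x(\theta^j)\ge x(\zeta)\ge x_\gamma+x_\beta.$$
The sets $\theta^j\setminus\{\gamma\}$ are pairwise disjoint, so $\|x\|_1\ge qx_\beta$.

While $x(\eta)<1$, all four types strictly prefer $\eta$ to every other configuration, and they respond identically. The first posted concession with $x(\eta)\ge1$ is therefore independent of the type. At that moment $\mathbb Ex_\beta\ge1/4$. By monotonicity, the final concession has $\mathbb E\|x\|_1\ge q/4$, and one of the four types attains at least this average. ∎

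## 7. Two examples for the original auction

In Phase A of [EW], an entry is *buyer-preferred* if it belongs to a configuration within $\epsilon$ of the buyer's maximum profit. For disconnected forests the tolerance is divided among the trees. Each entry that receives a bid and is not buyer-preferred is lowered by $\epsilon/g$. The phase ends when every remaining seller has a bid consisting of buyer-preferred entries. Both examples use two identical sellers.

**The loss can approach $(e+1)\epsilon$.** Take binary attributes $a_0,\dots,a_g$ and clusters $\{a_0,a_j\}$ for $j\ge1$, so that $e+1=g$. Give an entry of cluster $j$ the markup $1+\epsilon a_j$. Every entry is buyer-preferred at the opening prices, so Phase A ends at once.

Let the opening profit be $g(1+\epsilon)+\xi\sum_{j\ge1}a_j$, where $0<\xi<\epsilon$. Take the table values large enough that costs are nonnegative. The sellers bid on $a_1=\dots=a_g=1$. The surplus of a configuration is
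$$g\epsilon-(\epsilon-\xi)\sum_{j\ge1}a_j.$$
The loss is therefore $g(\epsilon-\xi)$, which tends to $(e+1)\epsilon$ as $\xi\to0$.

**Price movement can be $g/2$ times optimal.** Take $g\ge2$ singleton clusters with domain $\{0,\dots,g\}$. Let $u\equiv2$ and $\epsilon\le1$. The markup is 0 at level 0 and 3 at every other level. The strictly positive markups required in [EW] can be obtained by adding a constant to every price. This does not change their Phase A here, and normalization undoes it.

The opening profit is 1 on $\mathbf0$, is 2 on each $\theta^j=(1,j,\dots,j)$ for $1\le j\le g$, and is negative elsewhere. Ties favor $\mathbf0$.

Lowering the common first entry of the $\theta^j$ by 1 gives a certificate. With $\delta=1$, our auction therefore makes at most $1+\lceil\log g\rceil$ updates and concedes at most $C_g$.

In the original auction, a bid on $\theta^j$ implies $x(\theta^j)<1$. So no price ever falls below its table value, and each entry of such a bid is priced more than 2 above its table value. None of these entries is buyer-preferred, and all $g$ are lowered by $\epsilon/g$.

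After $T$ updates, the $\theta^j$ with the fewest bids satisfies
$$x(\theta^j)\le\Bigl(T+(g-1)\frac Tg\Bigr)\frac\epsilon g\le\frac{2T\epsilon}g.$$
Phase A cannot end until this concession reaches 1. It therefore makes at least $g/(2\epsilon)$ updates and concedes $T\epsilon\ge g/2$ in total.
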